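\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\po}{\mathcal P}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\F}{\mathbb F}
\newcommand{\balpha}{\pmb{\alpha}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\begin{document}

\title{A short solution of the Discrete Gauss Image Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Semenov's existence theorem for the Discrete Gauss Image Problem. Among the polytopes that maximize the usual functional, we choose one having the fewest contacts with the prescribed normals. Moving a single point along its ray shows that this polytope is a solution unless it carries an edge-normal loop. The proof needs no smoothing, no matching theorem and no duality theorem. The equivalence with the Assignment Problem follows by a perturbation.
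\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From Aleksandrov to Discrete Measures}

Aleksandrov \cite{Aleks} determined which measures on the sphere occur as the integral curvature of a convex body. In today's language, he prescribed the pullback of spherical Lebesgue measure under the \textbf{\textit{radial Gauss image map}} $\balpha_K$. This map sends a direction $v$ to the set of outer unit normals at the boundary point of $K$ in direction $v$. Oliker \cite{Oliker} and Bertrand \cite{Bertrand} reproved his theorem by variational and mass transport methods. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} replaced Lebesgue measure by a general absolutely continuous measure, and their hypothesis was later weakened by Semenov \cite{Weak} and Bertrand \cite{Bertrand2}.

The fully discrete case was treated by Semenov in \cite{Sem}. Throughout,
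\begin{equation}
 \mu=\sum_{i=1}^m\mu_i\delta_{v_i},\qquad \lambda=\sum_{j=1}^k\lambda_j\delta_{u_j}
\end{equation}
are \emph{discrete} measures on $\sn$: the $v_i$ are distinct, the $u_j$ are distinct, and the weights are positive integers. We call $\lambda$ \emph{equal-weight} if every $\lambda_j$ is $1$. We write $\kno$ for the set of convex bodies in $\rn$ with the origin in the interior.

\smallskip
\noindent\textbf{The Discrete Gauss Image Problem} \textit{Decide whether some $K\in\kno$ satisfies}
\begin{equation}\label{problem}
 \mu(\omega)=\lambda(\balpha_K(\omega))\quad\textit{for all Borel sets }\omega\subset\sn,
\end{equation}
\textit{and describe what any two such bodies have in common.}
\smallskip

A body satisfying \eqref{problem} will be called a \emph{solution}. The purpose of this paper is to give a simpler proof of the answer found in \cite{Sem}.

\subsection{Necessary and Sufficient Conditions}

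The answer involves three notions from \cite{Sem}. Standard terms are recalled in Section \ref{prelim}.

\smallskip
\noindent\textbf{Weak Aleksandrov relation} The measures $\mu$ and $\lambda$ are \emph{weak Aleksandrov related} if every compact, spherically convex $\omega\subset\sn$ satisfies
\begin{equation}\label{weak}
 \mu(\omega)+\lambda(\omega^*)\leq\mu(\sn)=\lambda(\sn).
\end{equation}

\smallskip
\noindent\textbf{Edge-normal loops} Let $l\geq2$, let $i_1,\dots,i_l$ be distinct, and let $j_1,\dots,j_l$ be distinct. Points $x_s\in\{tv_{i_s}: t>0\}$ form an \emph{edge-normal loop} if $u_{j_s}\perp x_{s+1}-x_s$ for $s=1,\dots,l$, where $x_{l+1}=x_1$. If no such configuration exists, $\mu$ and $\lambda$ are \emph{edge-normal loop free}.

\smallskip
\noindent\textbf{The Assignment Problem} Let $\F$ be the set of \emph{assignment functions}, that is, of maps $f\colon\{1,\dots,k\}\to\{1,\dots,m\}$ with $\sum_{j\in f^{-1}(i)}\lambda_j=\mu_i$ for all $i$. The problem is to decide whether
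\begin{equation}\label{A}
 A(f)=\sum_{j=1}^k\lambda_j\log(u_j\cdot v_{f(j)})
\end{equation}
has a finite maximum on $\F$ that is attained only once. Here $\log x=-\infty$ for $x\leq0$.

\subsection{Main Results}

For $\beta\in(0,\infty)^m$ put $P_\beta=\conv\{\beta_1v_1,\dots,\beta_mv_m\}$, and let $\po_\mu$ be the set of these polytopes. We say that $K\in\kno$ \emph{has assignment function} $f\in\F$ if, for each $j$, the support hyperplane with outer normal $u_j$ meets $K$ in a single point, and this point lies in direction $v_{f(j)}$.

The main theorem of \cite{Sem} is the following.

\begin{thm}[Existence]\label{existence}
Let $\mu$ and $\lambda$ be discrete and edge-normal loop free, with $\lambda$ equal-weight and $\mu$ not concentrated on a closed hemisphere. Then a solution exists if and only if $\mu$ and $\lambda$ are weak Aleksandrov related. In that case $\po_\mu$ contains a solution.
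\end{thm}

We also prove its two companions, which correspond to Theorems 1.2 and 5.1 of \cite{Sem}. Neither assumes anything about loops, and neither is used in our proof of Theorem \ref{existence}.

\begin{thm}[Uniqueness]\label{uniqueness}
Let $\mu$ and $\lambda$ be discrete and let $K$ be a solution. Then $K$ has an assignment function, and $L\in\kno$ is a solution if and only if it has the same assignment function.
\end{thm}

\begin{thm}[Equivalence]\label{equivalence}
Let $\mu$ and $\lambda$ be discrete and weak Aleksandrov related, with $\lambda$ equal-weight and $\mu$ not concentrated on a closed hemisphere. Then $\max_{\F}A>-\infty$. Moreover:
\begin{itemize}
 \item If $A$ has a unique maximizer $f$, then there is a solution $P\in\po_\mu$ with $u_j\in\inte\balpha_P(v_{f(j)})$ for all $j$, and every solution has assignment function $f$.
 \item If $A$ has several maximizers, then there is no solution in $\kno$.
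\end{itemize}
\end{thm}

\subsection{Remarks about proofs}

In \cite{Sem}, Theorem \ref{existence} is deduced from Theorem \ref{equivalence} by decomposing assignment functions into cycles. Theorem \ref{equivalence} is proved by smoothing $\lambda$, applying the existence theorem of \cite{Weak}, and studying the limit in a transportation polytope. A second proof, for equal-weight $\mu$, combines Hall's marriage theorem with a lemma of Wyczesany \cite{Wyc} on systems of inequalities; see also \cite{ASW}. One can shorten the second route by quoting Rockafellar's construction of potentials \cite{Rock}, or strict complementarity in linear programming \cite{GT}. Even then one must produce a matching, optimize it, show that the optimum is unique, and convert it into radii satisfying strict inequalities.

We skip these steps and choose the radii directly, by maximizing the functional $\Phi$ of \cite{Oliker,GIP}. As pointed out in \cite{Sem}, a maximizer need not be a solution, because a normal $u_j$ may be shared by several of the points $\beta_iv_i$. Our observation is that it suffices to take \emph{a maximizer with the fewest contacts} between points and normals. Since the weights are integers, a point that shares one normal must then share two. Passing from point to normal to point, we close up an edge-normal loop. The core of the argument is Lemma \ref{max} and Proposition \ref{key}. They use only that a continuous function on a cube has a maximum, and that a finite graph with all degrees at least two has a cycle.

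The individual ideas have precedents. Lemma \ref{max} is a finite form of the partial rescaling in \cite{Weak}. In logarithmic coordinates $\Phi$ is the dual objective of a transportation problem, and Aurenhammer, Hoffmann and Aronov \cite{AHA} study the analogous problem for power diagrams with cells of prescribed sizes. Choosing an optimum with few tight constraints is the idea behind strict complementarity \cite{GT}. The interplay of forests, integrality and generic costs is classical for transportation problems \cite{Dantzig} and appears in tropical convexity \cite{DS}. For square matrices, the algebraic content of Theorem \ref{equivalence} is known in max algebra \cite{BH}. What we contribute is the direct argument, which relies on no result from these works.

\section{Preliminaries}\label{prelim}

Let $K\in\kno$ and $u,v\in\sn$. We write $r_K(v)=\rho_K(v)v$ for the boundary point of $K$ in direction $v$, and
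\[
 h_K(u)=\max_{x\in K}u\cdot x>0,\qquad S_K(u)=\{x\in K: u\cdot x=h_K(u)\}
\]
for the support function and the support set. For $\omega\subset\sn$,
\[
 \balpha_K(\omega)=\{u\in\sn: r_K(v)\in S_K(u)\text{ for some }v\in\omega\},
\]
and $\balpha_K(v)$ means $\balpha_K(\{v\})$. Thus $K$ has assignment function $f\in\F$ exactly when
\begin{equation}\label{single}
 S_K(u_j)=\{r_K(v_{f(j)})\}\quad\text{for all }j.
\end{equation}
A nonempty set $\omega\subset\sn$ is \emph{spherically convex} if the cone $\{tv:t\geq0,\ v\in\omega\}$ is convex and different from $\rn$. Its \emph{polar set} is $\omega^*=\{u\in\sn: u\cdot v\leq0\text{ for all }v\in\omega\}$. Interiors of subsets of $\sn$ are relative to $\sn$.

We record the data in the $m\times k$ matrix
\[
 a_{ij}=u_j\cdot v_i .
\]
Rows correspond to the rays through the $v_i$, and columns to the normals $u_j$.

\begin{defi}
A vector $\beta\in(0,\infty)^m$ \emph{realizes} $f\in\F$ if, for each $j$, the number $\beta_{f(j)}a_{f(j)j}$ is positive and strictly larger than $\beta_ia_{ij}$ for all $i\neq f(j)$.
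\end{defi}

\begin{prop}\label{dictionary}
Let $\mu$ and $\lambda$ be discrete.
\begin{enumerate}
 \item[(a)] A body $K\in\kno$ is a solution if and only if it has an assignment function $f$. In that case $\beta_i=\rho_K(v_i)$ realizes $f$.
 \item[(b)] If $\beta$ realizes $f\in\F$ and $\mu$ is not concentrated on a closed hemisphere, then $P=P_\beta$ is a solution, and $u_j\in\inte\balpha_P(v_{f(j)})$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Under \eqref{single}, $u_j\in\balpha_K(\omega)$ if and only if $v_{f(j)}\in\omega$, so \eqref{problem} follows from $f\in\F$. Conversely, let $K$ be a solution. If $r_K(v)\in S_K(u_j)$, then $\mu(\{v\})\geq\lambda_j>0$, so $v$ is one of the $v_i$. The nonempty convex set $S_K(u_j)$ is therefore finite, hence a single point $r_K(v_{f(j)})$. Taking $\omega=\{v_i\}$ in \eqref{problem} shows that $f\in\F$. The last assertion follows from \eqref{single}, since the points $r_K(v_i)$ are distinct and lie in $K$.

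(b) For every $u\in\sn$ some $u\cdot v_i$ is positive, so $P\in\kno$. For $u=u_j$, and hence for all $u$ near $u_j$, the maximum of $u\cdot\beta_iv_i$ is attained only at $i=f(j)$. For these $u$ we get $S_P(u)=\{\beta_{f(j)}v_{f(j)}\}=\{r_P(v_{f(j)})\}$. Now apply (a).
\end{proof}

\section{Weak Aleksandrov Condition}

\begin{prop}\label{necessary}
If a solution exists, then $\mu$ and $\lambda$ are weak Aleksandrov related.
\end{prop}

\begin{proof}
Let $K$ be a solution. Since $\balpha_K(\sn)=\sn$, the total masses agree. If $u\in\balpha_K(v)$, then $\rho_K(v)\,u\cdot v=h_K(u)>0$. So $\balpha_K(\omega)$ is disjoint from $\omega^*$, which gives \eqref{weak}.
\end{proof}

For a set $I$ of rows, let $N(I)=\{j: a_{ij}>0\text{ for some }i\in I\}$. We use the weak Aleksandrov relation only in the following counting form; compare \cite[Section 4]{Sem}.

\begin{lem}\label{counting}
If $\mu$ and $\lambda$ are weak Aleksandrov related and $\lambda$ is equal-weight, then
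\begin{equation}\label{H}
 \sum_{i=1}^m\mu_i=k\qquad\text{and}\qquad \sum_{i\in I}\mu_i\leq|N(I)|\quad\text{for all }I\subset\{1,\dots,m\}.
\end{equation}
\end{lem}

\begin{proof}
The equality is part of \eqref{weak}. For the inequality we may assume that $I\neq\varnothing$ and $|N(I)|<k$. Let $\omega$ be the set of unit vectors in the convex cone generated by the $v_i$ with $i\in I$. Every $u_j$ with $j\notin N(I)$ lies in $\omega^*$. In particular the cone is not $\rn$, so $\omega$ is compact and spherically convex. Hence $\sum_{i\in I}\mu_i\leq\mu(\omega)\leq k-\lambda(\omega^*)\leq|N(I)|$.
\end{proof}

\section{Existence}

In the next two statements $(a_{ij})$ may be any real matrix satisfying \eqref{H}. Taking $I=\{1,\dots,m\}$ shows that each column has a positive entry. So for $\beta\in(0,\infty)^m$ we may define
\begin{equation}
 h_j(\beta)=\max_i\beta_ia_{ij}>0,\qquad
 \Phi(\beta)=\sum_{i=1}^m\mu_i\log\beta_i-\sum_{j=1}^k\log h_j(\beta).
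\end{equation}
In the geometric case, $h_j(\beta)$ is the support function of $P_\beta$ at $u_j$. The function $\Phi$ is continuous, and $\Phi(t\beta)=\Phi(\beta)$ for $t>0$.

\begin{lem}\label{max}
Under \eqref{H}, the function $\Phi$ attains its maximum.
\end{lem}

\begin{proof}
Let $C$ be the ratio of the largest entry of the matrix to its smallest positive entry. Given $\beta$, list its coordinates in increasing order. Suppose that two consecutive ones have ratio $tC$ with $t>1$. Let $I$ be the set of indices above this gap, and divide $\beta_i$ by $t$ for all $i\in I$.

Both before and after this change, $\beta_i\geq C\beta_{i'}$ whenever $i\in I$ and $i'\notin I$. So for $j\in N(I)$ the maximum defining $h_j$ is attained in $I$, and $h_j$ is divided by $t$. For $j\notin N(I)$ it is attained outside $I$, and $h_j$ does not change. Thus $\Phi$ changes by
\[
 \Big(|N(I)|-\sum_{i\in I}\mu_i\Big)\log t\geq0 .
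\]
The gap now has ratio $C$, and the other consecutive ratios are as before. After treating each gap and rescaling, we have moved $\beta$ into the cube $[1,C^{m-1}]^m$ without decreasing $\Phi$. A maximizer on this cube is therefore a global maximizer.
\end{proof}

Call $(i,j)$ a \emph{contact} of $\beta$ if $\beta_ia_{ij}=h_j(\beta)$. Every column contains a contact. Call a column \emph{shared} if it contains more than one.

\begin{prop}\label{key}
Assume \eqref{H}, and let $\beta$ have the fewest contacts among all maximizers of $\Phi$. Then one of the following holds.
\begin{enumerate}
 \item[(i)] $\beta$ realizes a map $f$ with $|f^{-1}(i)|=\mu_i$ for all $i$.
 \item[(ii)] There are $l\geq2$, distinct rows $i_1,\dots,i_l$ and distinct columns $j_1,\dots,j_l$ such that, with $i_{l+1}=i_1$,
 \begin{equation}\label{cycle}
  \beta_{i_s}a_{i_sj_s}=\beta_{i_{s+1}}a_{i_{s+1}j_s}=h_{j_s}(\beta)\qquad(s=1,\dots,l).
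 \end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix a row $i$. Let $p$ be the number of contacts in this row, and let $q$ be the number of those that lie in unshared columns. Take $t>1$ so close to $1$ that neither of the following moves creates a new contact.
\begin{itemize}
 \item Multiply $\beta_i$ by $t$. This multiplies $p$ of the $h_j$ by $t$ and fixes the others, so $\Phi$ changes by $(\mu_i-p)\log t$.
 \item Divide $\beta_i$ by $t$. This divides $q$ of the $h_j$ by $t$ and fixes the others, so $\Phi$ changes by $(q-\mu_i)\log t$.
\end{itemize}
Since $\beta$ is a maximizer, $q\leq\mu_i\leq p$. If no column is shared, then $q=\mu_i=p$ in every row. Sending each column to the row of its contact gives (i).

Suppose now that row $i$ has a contact in a shared column. In that column the first move destroys the other contacts, and the second move destroys the contact in row $i$. Both moves lower the number of contacts, so by the choice of $\beta$ both strictly decrease $\Phi$. Hence
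\[
 q<\mu_i<p .
\]
These are integers, so $p-q\geq2$. That is, \emph{a row with a contact in one shared column has contacts in at least two shared columns.}

Consider the bipartite graph formed by the shared columns and the rows having a contact in one of them, with these contacts as edges. Every vertex has degree at least two. So if some column is shared, the graph contains a cycle $i_1,j_1,\dots,i_l,j_l$, which is (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{existence}}]
Necessity is Proposition \ref{necessary}. Conversely, assume the weak Aleksandrov relation. By Lemmas \ref{counting} and \ref{max}, we can apply Proposition \ref{key} to $a_{ij}=u_j\cdot v_i$. In case (ii) the points $x_s=\beta_{i_s}v_{i_s}$ satisfy $u_{j_s}\cdot x_s=u_{j_s}\cdot x_{s+1}$. They would form an edge-normal loop, which is excluded. So (i) holds, and $P_\beta\in\po_\mu$ is a solution by Proposition \ref{dictionary}(b).
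\end{proof}

\begin{rmk}
The proof gives slightly more. In case (ii) each segment $[x_s,x_{s+1}]$ lies in $S_{P_\beta}(u_{j_s})$, so only loops on the boundary of the single polytope $P_\beta$ need to be excluded. Also, the hemisphere assumption serves only to place the origin inside $P_\beta$. Without it, the convex hull of $P_\beta$ and a ball about the origin of radius less than $\min_jh_j(\beta)$ still satisfies \eqref{single}, and so is a solution.
\end{rmk}

\section{The Assignment Functional and Uniqueness}

For a real $m\times k$ matrix $b$, put $A_b(f)=\sum_j\lambda_j\log b_{f(j)j}$, so that $A=A_a$. The following computation is the usual weak duality; compare \cite[Section 5]{Sem}.

\begin{lem}\label{optimal}
If $\beta$ realizes $f\in\F$ for the matrix $b$, then $A_b(f)$ is finite and $A_b(f)>A_b(g)$ for every other $g\in\F$.
\end{lem}

\begin{proof}
Finiteness is part of the definition. For every $g\in\F$,
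\[
 \sum_j\lambda_j\log\big(\beta_{g(j)}b_{g(j)j}\big)=A_b(g)+\sum_i\mu_i\log\beta_i .
\]
The $j$th term on the left is largest exactly when $g(j)=f(j)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{uniqueness}}]
By Proposition \ref{dictionary}(a), the solutions are exactly the bodies that have an assignment function, and this function is realized. By Lemma \ref{optimal} it is the unique maximizer of $A$, so it does not depend on the solution.
\end{proof}

\begin{rmk}
In \cite{Sem} uniqueness is phrased through the condition $u_j\in\inte\balpha_K(v_{f(j)})$. For polytopes this agrees with \eqref{single}. For general bodies one needs \eqref{single}: when $\mu=\lambda$ the unit ball is a solution, although each of its normal cones is a single ray.
\end{rmk}

\begin{proof}[\textbf{Proof of Theorem \ref{equivalence}}]
We have just seen that the assignment function of any solution is the unique maximizer of $A$. It remains to show that $\max A$ is finite and that a unique maximizer is realized; Proposition \ref{dictionary}(b) then supplies $P$.

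By Lemma \ref{counting}, \eqref{H} holds, and in particular $\F\neq\varnothing$. Let $f$ maximize $A$. Given $\delta>0$, put
\[
 b_{ij}=e^{\eps_{ij}}a_{ij},\qquad\text{where }\ \eps_{ij}\in(-\delta,0)\ \text{ if }i=f(j),\quad \eps_{ij}\in(0,\delta)\ \text{ otherwise}.
\]
The entries of $b$ and $a$ have the same signs, so $b$ satisfies \eqref{H}. If \eqref{cycle} holds for $b$, then the entries involved are positive. Taking logarithms and summing over $s$ cancels $\beta$ and leaves
\[
 \sum_{s=1}^l\big(\eps_{i_sj_s}-\eps_{i_{s+1}j_s}\big)=\sum_{s=1}^l\log\frac{a_{i_{s+1}j_s}}{a_{i_sj_s}} .
\]
The $2l$ index pairs are distinct, so this equation confines $(\eps_{ij})$ to one of finitely many hyperplanes. Choose $(\eps_{ij})$ outside all of them. Proposition \ref{key} then gives a vector $\beta$ that realizes some $g\in\F$ for $b$. All $a_{g(j)j}$ are positive, so $A(f)\geq A(g)>-\infty$.

Now suppose that $f$ is the only maximizer. Lemma \ref{optimal} gives $A_b(g)\geq A_b(f)$, and so $A(g)\geq A(f)-2k\delta$. As $\F$ is finite, this forces $g=f$ when $\delta$ is small. For $i\neq f(j)$ we conclude that
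\[
 \beta_{f(j)}a_{f(j)j}>\beta_{f(j)}b_{f(j)j}>\max\{0,\beta_ib_{ij}\}\geq\max\{0,\beta_ia_{ij}\}.
\]
Hence $\beta$ realizes $f$ for the original matrix.
\end{proof}

\end{document}
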